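\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\hy}{\widehat y}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof that a cluster determines its seed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gekhtman, Shapiro and Vainshtein showed that a seed of a cluster algebra is
determined by its cluster when the algebra is of geometric type or the exchange
matrix is nondegenerate. We give a short proof that needs neither hypothesis
and uses only the mutation rules: the seed is read off from two invariants
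built from leading monomials. Adding the Laurent phenomenon, we also recover
their two other theorems on the exchange graph, for all coefficients and all
skew-symmetrizable matrices.
\end{abstract}

\maketitle

\section{Main definitions and results}

The generators of a cluster algebra are produced recursively from data called
seeds \cite{CAI}. A seed consists of a cluster of generators, together with
coefficients and a matrix that prescribe the next step of the recursion. Fomin
and Zelevinsky conjectured in \cite{CAC} that the cluster alone determines the
rest of the seed. This is now a theorem, and the purpose of this note is to
derive it directly from the definitions.

We use the conventions of \cite{GSV}, whose exchange matrices are transposed
with respect to those of \cite{CAI,CAIV}. Fix a \emph{semifield} $\cP$: a
torsion-free abelian group, written multiplicatively, with a commutative and
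associative operation $\oplus$ over which multiplication distributes. Let $\cF$
be a field of rational functions in $n$ variables over the fraction field of
the group ring $\Z\cP$. A \emph{seed} $\Sigma=(\x,\y,B)$ consists of a
\emph{cluster} $\x=(x_1,\dots,x_n)$ of elements of $\cF$, algebraically
independent over $\Z\cP$ and called \emph{cluster variables}; a tuple of
\emph{coefficients} $\y=(y_1,\dots,y_n)\in\cP^n$; and an integer $n\times n$
\emph{exchange matrix} $B$. The matrix must be \emph{skew-symmetrizable}, that
is,
\begin{equation}\label{eq:skew}
d_ib_{ij}=-d_jb_{ji},\qquad i,j\in[1,n],
\end{equation}
for some positive numbers $d_1,\dots,d_n$. These equations have integer
coefficients, so we may and do take the $d_i$ to be integers.

Write $[a]_+=\max(a,0)$. The \emph{mutation} of $\Sigma$ in direction $k$ is
the seed $\Sigma'=(\x',\y',B')$ in which, for $i,j\ne k$,
\begin{align}
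x'_j&=x_j, &
x_kx'_k&=\frac{y_k\prod_l x_l^{[b_{kl}]_+}+\prod_l x_l^{[-b_{kl}]_+}}
{1\oplus y_k},\label{eq:x}\\
y'_k&=y_k^{-1}, &
y'_j&=y_jy_k^{[b_{jk}]_+}(1\oplus y_k)^{-b_{jk}},\label{eq:y}\\
b'_{jk}&=-b_{jk},\quad b'_{ki}=-b_{ki}, &
b'_{ji}&=b_{ji}+[b_{jk}]_+b_{ki}+b_{jk}[-b_{ki}]_+,\label{eq:b}
\end{align}
and $b'_{kk}=0$. Mutation is an involution, and $B'$ satisfies
\eqref{eq:skew} with the same numbers $d_i$.

Repeated mutation of an initial seed attaches a seed to every vertex of the
$n$-regular tree $\T_n$, with edges labeled by the directions of mutation. The
variables in these seeds generate a $\Z\cP$-algebra $\cA$, the \emph{cluster
algebra}. An extra subscript, as in $x_{i;\Sigma}$, specifies a seed or a
vertex of $\T_n$. Seeds $\Sigma_1$ and $\Sigma_2$ are \emph{equivalent} if
there is $\sigma\in S_n$ such that, for all $i$ and $j$,
\begin{gather}
x_{i;\Sigma_2}=x_{\sigma(i);\Sigma_1},\label{eq:samex}\\
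y_{j;\Sigma_2}=y_{\sigma(j);\Sigma_1},\qquad
b_{ji;\Sigma_2}=b_{\sigma(j)\sigma(i);\Sigma_1}.\label{eq:sameyb}
\end{gather}
Identifying the vertices of $\T_n$ that carry equivalent seeds gives the
\emph{exchange graph} of $\cA$. Algebras of \emph{geometric type} are the
special case in which $\cP$ is a tropical semifield; there $\y$ encodes the
additional columns of the extended exchange matrix.

We prove the following three statements, all conjectured in \cite{CAC}. No
restriction is placed on $\cP$ or on the rank of $B$.

\begin{theorem}\label{thm:seed}
In any cluster algebra, a seed is determined by its cluster: if two of its
seeds satisfy \eqref{eq:samex}, then they satisfy \eqref{eq:sameyb}.
\end{theorem}

\begin{theorem}\label{thm:adj}
Two vertices of the exchange graph are adjacent precisely when their clusters
share exactly $n-1$ variables.
\end{theorem}

\begin{theorem}\label{thm:graph}
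Cluster algebras with the same initial exchange matrix have the same exchange
graph.
\end{theorem}

The statements themselves are not new. Gekhtman, Shapiro and Vainshtein
\cite{GSV} proved Theorem~\ref{thm:seed} for algebras of geometric type and for
nondegenerate $B$, deduced Theorem~\ref{thm:adj} from it, and proved
Theorem~\ref{thm:graph} for nondegenerate $B$. Their proof of
Theorem~\ref{thm:seed} classifies the compatible 2-forms, uses the Laurent
phenomenon to match the numbers $d_i$, and treats zero rows and nongeometric
coefficients separately. Cao and Li \cite[Theorem~4.23]{CL1} obtained all three
theorems without restrictions, even for generalized cluster algebras. Their
approach (see also \cite[Section~3]{CL2}) combines a Jacobian identity
expressing the invariance of the 2-form with the Laurent phenomenon,
denominator vectors, principal coefficients and the separation formulas.
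Nakanishi \cite{Na} derives results of this kind from sign-coherence and
Laurent positivity.

Our contribution is the proof of Theorem~\ref{thm:seed} in
Section~\ref{sec:seed}. It uses only \eqref{eq:skew}--\eqref{eq:b}, has no case
distinctions, and does not even need the Laurent phenomenon. We replace each
rational function by its leading monomial. A mutation then becomes a pair of
mutually dual integral linear substitutions, and two evident invariants of
these substitutions recover $\y$ and $B$ together.

Several ingredients have earlier sources. Formula \eqref{eq:yhat} below is
\cite[Proposition~3.9]{CAIV}; we include its one-line verification. The
substitutions \eqref{eq:lin} are the signed monomial parts of a mutation
\cite{FG,GNR,IK}, whose duality also underlies \cite{NZ}; here the signs are
supplied by a monomial order instead of sign-coherence. Our second invariant is
a leading-term counterpart of the 2-form of \cite{GSV}, and an integrality
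argument for $d_i=d_{\sigma(i)}$ appears in \cite[Proposition~4.4]{Na}.
Sections~\ref{sec:adj} and~\ref{sec:graph} are streamlined versions of
arguments from \cite{GSV} and \cite{CL1}, respectively. They rely on one outside
result, the Laurent phenomenon.

\section{Proof of Theorem~\ref{thm:seed}}\label{sec:seed}

Let $z_1,\dots,z_n$ be the cluster variables of $\Sigma_1$, and let
$\Gamma\subset\cF$ be the group of \emph{monomials}
$pz_1^{a_1}\cdots z_n^{a_n}$, where $p\in\cP$ and $a_i\in\Z$. Being
torsion-free, $\Gamma$ embeds in a vector space over $\Q$, so a lexicographic
order makes it a totally ordered group. Fix any such order; it need not be
related to $\oplus$.

Let $\cF_+$ be the set of quotients of nonempty sums of monomials, repetitions
allowed. It is closed under addition, multiplication and division, so by
\eqref{eq:x} it contains all cluster variables. Define the \emph{leading
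monomial} $\ell\colon\cF_+\to\Gamma$ by
\begin{equation}\label{eq:lead}
\ell\left(\frac{\alpha_1+\dots+\alpha_r}{\beta_1+\dots+\beta_s}\right)
=\frac{\max(\alpha_1,\dots,\alpha_r)}{\max(\beta_1,\dots,\beta_s)}.
\end{equation}
This is well defined: monomials are linearly independent over $\Z$, so if two
fractions are equal, cross-multiplying gives the same list of monomials on both
sides. Clearly $\ell(fg)=\ell(f)\ell(g)$ and
$\ell(f+g)=\max(\ell(f),\ell(g))$.

Fix $m\in[1,n]$. For any seed $\Sigma=(\x,\y,B)$ of $\cA$ put
\[
\hy_j=y_j\prod_i x_i^{b_{ji}},\qquad h_j=\ell(\hy_j),\qquad
u_j=d_j\cdot\bigl(\text{the exponent of $z_m$ in $\ell(x_j)$}\bigr).
\]

\begin{lemma}\label{lem:inv}
The integer $\gcd(u_1,\dots,u_n)$ and the monomial $h_1^{u_1}\cdots h_n^{u_n}$
are the same for all seeds of $\cA$.
\end{lemma}

\begin{proof}
Consider a mutation in direction $k$. Choose $\eps=\pm1$ so that
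$h_k^\eps\le1$, and put
\[
c_j=[\eps b_{jk}]_+,\qquad M=\prod_i x_i^{[-\eps b_{ki}]_+}.
\]
Since $[a]_+=a+[-a]_+$, for either value of $\eps$ the rules
\eqref{eq:x}--\eqref{eq:b} read
\begin{gather*}
x_kx'_k=M\,\frac{1+\hy_k^{\,\eps}}{1\oplus y_k^\eps},\qquad
y'_j=y_jy_k^{c_j}(1\oplus y_k^\eps)^{-b_{jk}},\\
b'_{ji}=b_{ji}+c_jb_{ki}+b_{jk}[-\eps b_{ki}]_+\qquad(i,j\ne k).
\end{gather*}
Substitution into the definition of $\hy'_j$ gives $\hy'_k=\hy_k^{-1}$ and, for
$j\ne k$,
\begin{equation}\label{eq:yhat}
\hy'_j=\hy_j\,\hy_k^{\,c_j}
\left(\frac{M}{(1\oplus y_k^\eps)\,x_kx'_k}\right)^{b_{jk}}
=\hy_j\,\hy_k^{\,c_j}(1+\hy_k^{\,\eps})^{-b_{jk}}.
\end{equation}
Now apply $\ell$ to these formulas. We have $\ell(1+\hy_k^{\,\eps})=1$ by the
choice of $\eps$, the factor $1\oplus y_k^\eps\in\cP$ does not involve $z_m$,
and $d_k[-\eps b_{kj}]_+=d_jc_j$ by \eqref{eq:skew}. Hence, for $j\ne k$,
\begin{equation}\label{eq:lin}
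u'_j=u_j,\quad u'_k=-u_k+\sum_{i\ne k}c_iu_i,\qquad
h'_j=h_jh_k^{c_j},\quad h'_k=h_k^{-1}.
\end{equation}
The first two formulas preserve the greatest common divisor, and
\[
\prod_j(h'_j)^{u'_j}
=h_k^{\,u_k-\sum_{i\ne k}c_iu_i}\prod_{j\ne k}\bigl(h_jh_k^{c_j}\bigr)^{u_j}
=\prod_jh_j^{u_j}.\qedhere
\]
\end{proof}

Suppose that \eqref{eq:samex} holds. Given $j$, take $m=\sigma(j)$. In both
$\Sigma_1$ and $\Sigma_2$ all the $x_i$ and $\hy_i$ are monomials, and so are
fixed by $\ell$. The only nonzero $u_i$ is $u_m=d_m$ for $\Sigma_1$, and
$u_j=d_j$ for $\Sigma_2$. Lemma~\ref{lem:inv} therefore says that
\[
d_j=d_m\qquad\text{and}\qquad
(\hy_{j;\Sigma_2})^{d_j}=(\hy_{m;\Sigma_1})^{d_m}.
\]
As $\Gamma$ is torsion-free, $\hy_{j;\Sigma_2}=\hy_{m;\Sigma_1}$, that is,
\[
y_{j;\Sigma_2}\prod_iz_{\sigma(i)}^{\,b_{ji;\Sigma_2}}
=y_{\sigma(j);\Sigma_1}\prod_iz_{\sigma(i)}^{\,b_{\sigma(j)\sigma(i);\Sigma_1}}.
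\]
Comparing coefficients and exponents gives \eqref{eq:sameyb}. \qed

\section{Proof of Theorem~\ref{thm:adj}}\label{sec:adj}

For a seed $\Sigma$ put
$\cL_\Sigma=\Z\cP[x_{1;\Sigma}^{\pm1},\dots,x_{n;\Sigma}^{\pm1}]$. The
\emph{Laurent phenomenon} \cite[Theorem~3.1]{CAI} states that every cluster
variable of $\cA$ belongs to $\cL_\Sigma$ for every seed $\Sigma$ of $\cA$. We
need the following consequence.

\begin{lemma}\label{lem:unit}
If a cluster variable $v$ is invertible in $\cL_\Sigma$, where
$\Sigma=(\x,\y,B)$, then $v=x_1^{a_1}\cdots x_n^{a_n}$ with all $a_i\ge0$.
\end{lemma}

\begin{proof}
Define $\Gamma$ and $\cF_+$ with respect to $\Sigma$, so that
$\cL_\Sigma=\Z\Gamma$. Comparing the largest and the smallest terms of a
product shows that the units of $\Z\Gamma$ are the elements of $\pm\Gamma$.
Since $v\in\cF_+$ and $0\notin\cF_+$, the sign of $v$ is positive. Thus
$v=px_1^{a_1}\cdots x_n^{a_n}$ with $p\in\cP$.

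In the right-hand side of \eqref{eq:lead}, replace each monomial by its
coefficient in $\cP$, and $\max$ by $\oplus$. This gives a map
$\pi\colon\cF_+\to\cP$, well defined for the same reason as $\ell$ (compare
\cite[Lemma~2.1.6]{BFZ}). It is multiplicative, fixes $\cP$, and turns $+$ into
$\oplus$. If $\pi$ equals $1$ on some cluster, then by \eqref{eq:x} it sends the
new variable of any adjacent cluster to $(y_k\oplus1)/(1\oplus y_k)=1$, where
$y_k$ is the relevant coefficient. So $\pi$ equals $1$ on all cluster
variables, and $p=\pi(v)=1$.

Suppose that $a_k<0$, and let $\Sigma'$ be the mutation of $\Sigma$ in
direction $k$. The ring $\cL_{\Sigma'}$ contains $v$, $x_k$ and $x_i^{\pm1}$
for $i\ne k$, hence also $x_k^{-1}$. Then $x_kx'_k$ is a unit of
$\cL_{\Sigma'}$. This is impossible, because by \eqref{eq:x} it is a sum of two
(possibly equal) monomials in the variables of $\Sigma'$.
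\end{proof}

By \eqref{eq:x}, $x'_k$ does not belong to $\x$, so adjacent clusters share
exactly $n-1$ variables. Conversely, let the clusters of $\Sigma_1$ and
$\Sigma_2$ be $X\cup\{v\}$ and $X\cup\{w\}$, with $|X|=n-1$ and $v\ne w$. Let
$R$ be the domain of Laurent polynomials in $X$ over $\Z\cP$, and let $w'$ be
the variable that replaces $w$ under mutation of $\Sigma_2$.

Both $w$ and $w'$ lie in $R[v^{\pm1}]\setminus R$, and their product lies in
$R$. Hence each involves a single power of $v$, and the two exponents are
opposite and nonzero. Let $\bar w\in\{w,w'\}$ be the one with positive
exponent, so that $\bar w=av^e$ with $a\in R$ and $e>0$. The same reasoning
with the clusters $X\cup\{v\}$ and $X\cup\{\bar w\}$ interchanged gives
$v=b\bar w^f$ with $b\in R$ and $f\in\Z$. Thus $v=ba^fv^{ef}$, which forces
$e=f=1$ and $ab=1$.

Now $\bar w=av$ is invertible in $R[v^{\pm1}]$, and $v=a^{-1}\bar w$ is
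invertible in $R[\bar w^{\pm1}]$. By Lemma~\ref{lem:unit}, both $a$ and
$a^{-1}$ are products of nonnegative powers of elements of $X$. So $a=1$ and
$v=\bar w$. Since $v\ne w$, we get $v=w'$, and by Theorem~\ref{thm:seed} the
seed $\Sigma_1$ is equivalent to a mutation of $\Sigma_2$. \qed

\section{Proof of Theorem~\ref{thm:graph}}\label{sec:graph}

Let $\cA$ and $\cA^*$ be cluster algebras over $\cP$ and $\cP^*$ with the same
initial exchange matrix. By \eqref{eq:b}, their exchange matrices agree at
every vertex of $\T_n$. Suppose that $x_{i;t}=x_{\sigma(i);s}$ for some
vertices $s,t$, some $\sigma\in S_n$ and all $i$. By Theorem~\ref{thm:seed} and
the symmetry between $\cA$ and $\cA^*$, it suffices to show that
$x^*_{i;t}=x^*_{\sigma(i);s}$.

Fix $m$, and expand the cluster variables of $\cA$ as Laurent polynomials in
the cluster at $s$. Let $\deg$ denote the highest exponent of $x_{m;s}$ in such
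an expansion. Leading terms cannot cancel in a sum of elements of $\cF_+$.
Hence \eqref{eq:x} gives, for every mutation,
\[
\deg x'_k=-\deg x_k+\max\Bigl(\sum_i[b_{ki}]_+\deg x_i,\
\sum_i[-b_{ki}]_+\deg x_i\Bigr).
\]
The lowest exponent obeys the same recursion with $\min$ in place of $\max$.
Neither these recursions nor their initial values at $s$ involve the
coefficients, so they produce the same numbers for $\cA^*$ as for $\cA$.

Consequently, the highest and the lowest exponents of $x^*_{m;s}$ in
$x^*_{i;t}$ both equal $1$ if $m=\sigma(i)$, and both equal $0$ otherwise. This
means that $x^*_{i;t}=q_ix^*_{\sigma(i);s}$ with $q_i\in\Z\cP^*$. Interchanging
$s$ and $t$ shows that $q_i^{-1}\in\Z\cP^*$ as well. Lemma~\ref{lem:unit},
applied to $x^*_{i;t}$ and the seed of $\cA^*$ at $s$, now gives $q_i=1$. \qed

\end{document}
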